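\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sm}[1]{[\![#1]\!]}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sp}{\mathcal S_{\rm prd}}
\newcommand{\Sd}{\mathcal S_{\rm det}}
\newcommand{\Ip}{\mathcal I_{\rm prd}}
\newcommand{\Id}{\mathcal I_{\rm det}}

\title{Stochastic integration with respect to cylindrical L\'evy processes in Banach spaces:\\ the sharp geometric conditions}
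\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the stochastic integral with respect to an arbitrary cylindrical L\'evy process in Banach spaces, and determine how far the known Hilbert space descriptions of the integrands extend. Integrability of a predictable process is equivalent to integrability of almost all its paths, for every cylindrical L\'evy process, if and only if the target space is UMD. For the canonical $\alpha$-stable process, the integrands are exactly the predictable processes with paths in the Bochner space $L^\alpha$ if and only if $\alpha<1$ or the target space has martingale type $p>\alpha$. In that case we also determine the tail of the supremum of the integral up to constants. The necessity of martingale type rests on a martingale version of the Maurey--Pisier theorem on stable type.
\end{abstract}

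\noindent\textbf{\textit{AMS subject classification:}} 60H05, 60G20, 60G51, 60G52, 46B09

\section{Introduction}

A cylindrical L\'evy process models a noise which may be too rough to take values in the underlying space. The basic non-Gaussian example is the canonical $\alpha$-stable process in a Hilbert space $G$, with characteristic function $\exp(-t\norm g^\alpha)$. Bod\'o and Riedle \cite[Th.~6.1]{BR1} proved that a predictable process of Hilbert--Schmidt operators is integrable with respect to this noise exactly when its paths lie in $L^\alpha$. Their theorem contains two assertions. One is a \emph{pathwise principle}: a predictable process is integrable if and only if almost every path is integrable as a deterministic function. The other identifies the integrands with a Bochner space. Since stochastic equations are often posed in $L^q$ or Sobolev spaces, one would like to know when these assertions survive if the integral takes values in a Banach space $E$.

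We give a necessary and sufficient condition for each of them. By Theorem~\ref{th.umd}, the pathwise principle holds for all cylindrical L\'evy processes, without symmetry or moment assumptions, if and only if $E$ is a UMD space. By Theorem~\ref{th.stable}, the integrands of the canonical $\alpha$-stable process are the predictable processes with paths in $L^\alpha([0,T],\gamma(G,E))$ if and only if $\alpha<1$ or $E$ has martingale type $p>\alpha$. Here $\gamma(G,E)$ denotes the $\gamma$-Radonifying operators. Under this condition we obtain, uniformly in $\Psi$ and $u>0$,
\[
P\Big(\sup_{t\le T}\Big\|\int_0^t\Psi\dd L\Big\|>u\Big)\asymp
\E\Big[1\wedge\frac1{u^{\alpha}}\int_0^T\norm{\Psi(t)}_\gamma^\alpha\dd t\Big].
\]

The description of integrands through decoupling goes back to Kwapie\'n and Woyczy\'nski \cite{KW}. For cylindrical L\'evy processes in Hilbert spaces, Jakubowski and Riedle \cite{JR} integrated c\`agl\`ad processes. The work closest to ours is \cite{BR2}, where Bod\'o and Riedle established the pathwise principle for arbitrary cylindrical L\'evy processes and Hilbert--Schmidt integrands; see \cite{BCJR} for an application to evolution equations. In Banach spaces, deterministic integrands are treated in \cite{R}. For Brownian noise, the pathwise principle in UMD spaces is due to McConnell \cite{Mc} and van Neerven, Veraar and Weis \cite{NVW}, and Garling \cite{Ga} showed that the corresponding moment estimates characterise UMD. Moment estimates for tangent martingales are developed by Yaroslavtsev \cite{Y}. Recently Bod\'o and Yaroslavtsev \cite{BY} characterised UMD by tail estimates for conditionally symmetric tangent processes, which essentially contain the symmetric case of our Proposition~\ref{pr.dec}. They also announce work on bounds for stable integrals, which we have not seen. Real-valued stable integrals are estimated by Gin\'e and Marcus \cite{GM} and by Rosi\'nski and Woyczy\'nski \cite{RW}. The sufficiency part of Theorem~\ref{th.stable} follows the truncation argument of \cite{GM}.

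To admit a drift, we use a semi-martingale metric in the spirit of \'Emery \cite{Em}, which in Hilbert spaces yields the Cauchy condition of \cite{BR1,BR2}. Only the compensated small jumps and the Gaussian part then need to be decoupled. The hardest step is the necessity of martingale type. For deterministic integrands, the analogous statement is the theorem of Maurey and Pisier \cite{MP} that stable type $\alpha$ implies Rademacher type $p>\alpha$. To pass to martingales we construct an extremal convex function, as in the methods of Burkholder \cite{Bu} and Pisier \cite{P75}. We show that at every point it is smoother than order $\alpha$ at one of finitely many scales, and then cut a martingale into blocks adapted to these scales.

We do not characterise the spaces in which the pathwise principle holds for one fixed $\alpha\in[1,2)$. This class contains all UMD spaces and all spaces of martingale type $p>\alpha$. For $\alpha>1$ it also contains the non-reflexive space $\ell^1$, by Proposition~\ref{pr.lq}.

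Section 2 collects notation and the results we quote. Section 3 treats step integrands, and Section 4 defines the integral. The two main theorems are stated and proved in Sections 5 and 6.

\section{Preliminaries}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$ satisfy the usual conditions and fix $T>0$. Throughout, $G\ne\{0\}$ is a real Banach space with separable dual and $E$ is a separable real Banach space. For a path $Y$ on $[0,T]$ we write $\norm Y_\infty=\sup_t\norm{Y_t}$, and $\Var(Y)$ for its total variation. The symbols $\lesssim$ and $\asymp$ hide constants which depend only on $E$ and on the exponents involved.

A \emph{cylindrical L\'evy process} in $G$ is a family of continuous linear maps $L(t)\colon G^*\to L^0(\Omega)$ such that $(L(t)g_1^*,\dots,L(t)g_d^*)_{t\ge0}$ is an $(\mathcal F_t)$-L\'evy process for all $g_1^*,\dots,g_d^*\in G^*$. Its symbol $S$, given by $\E e^{iL(t)g^*}=e^{tS(g^*)}$, is continuous \cite[Le.~7.7]{Sa}. A finite rank operator $F=\sum_kg_k^*\otimes x_k$ from $G$ to $E$ defines the finite dimensional L\'evy process $FL(t)=\sum_k(L(t)g_k^*)x_k$. We denote its L\'evy measure by $\lambda_F$ and its L\'evy--It\^o decomposition by
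\begin{equation}\label{eq.LI}
FL(t)=tb_F+N_F(t)+J_F(t).
\end{equation}
Here $J_F$ is the sum of the jumps of norm greater than $1$, and $N_F$ is a square-integrable martingale whose jumps have norm at most $1$. If $L$ is symmetric, then $b_F=0$.

For an adapted c\`adl\`ag process $Y$ in $E$ with $Y_0=0$, put
\[
\sm Y=\inf\big\{\E\norm M_\infty+\E[\Var(A)\wedge1]+P(Y\ne M+A)\big\}.
\]
The infimum is over c\`adl\`ag martingales $M$ and adapted c\`adl\`ag processes $A$ of finite variation, both starting at $0$, and $\{Y\ne M+A\}$ is the event that the two paths differ somewhere. Clearly $\sm\cdot$ is subadditive, does not increase under stopping or under linear contractions, and dominates $\E[\norm Y_\infty\wedge1]$. If $\sum_k\sm{Y_k}<\infty$, then summing almost optimal decompositions shows that $\sum_kY_k$ converges uniformly a.s.\ and $\sm{\sum_kY_k}\le\sum_k\sm{Y_k}$. Hence $\sm\cdot$ defines a complete metric.

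A \emph{Walsh--Paley martingale} has the form $M_n=\sum_{k\le n}r_kv_k$, where $(r_k)$ are independent Rademacher variables and $v_k\in E$ is a function of $r_1,\dots,r_{k-1}$. All such martingales below have finite length. The space $E$ has \emph{martingale type} $p\in[1,2]$ if $\E\norm{\sum d_k}^p\lesssim\sum\E\norm{d_k}^p$ for all martingale difference sequences. We refer to \cite{HNVW,P16} for UMD, type and superreflexivity, and use the following results.

\begin{enumerate}[(F1)]
\item If $E$ is UMD and $(d_k)$, $(e_k)$ are tangent martingale difference sequences in $L^2(\Omega,E)$, then $\E\norm{\sum d_k}^2\asymp\E\norm{\sum e_k}^2$; see \cite{Mc} and \cite[Se.~4.4]{HNVW}.
\item If $E$ is not UMD, then for every $\eta>0$ there are a Walsh--Paley martingale with $\E\norm{M_n}\le\eta$ and predictable signs $\varepsilon_k$ such that $P(\max_l\norm{\sum_{k\le l}\varepsilon_kr_kv_k}>1)\ge\frac12$; see \cite{Bu} and \cite[Th.~4.2.5]{HNVW}.
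\item If $E$ has martingale type $p>1$, then $\E\norm{\iint\xi\dd\tilde\pi}^p\lesssim\E\iint\norm\xi^p\dd\nu\dd t$ for predictable $\xi$ and a compensated Poisson random measure $\tilde\pi$ with intensity $\nu$ \cite[Th.~C.1]{BH}. For $p=1$ this holds trivially in every space.
\item Let $1<\alpha<2$ and let $\theta_k$ be independent standard symmetric $\alpha$-stable variables. If $\E\norm{\sum\theta_kx_k}\lesssim(\sum\norm{x_k}^\alpha)^{1/\alpha}$ for all $x_k\in E$, then $E$ has Rademacher type $p$ for some $p>\alpha$ \cite{MP}.
\item Let $1<\alpha<2$. If the modulus of smoothness of some equivalent norm on $E$ is $o(s^\alpha)$ as $s\to0$, then $E$ has martingale type $p$ for some $p>\alpha$. Every superreflexive space has martingale type $p$ for some $p>1$. See \cite[Se.~3]{P75}.
\item If $E$ is not superreflexive, there is $\delta>0$ such that for every $n$ the unit ball of $E^*$ contains a martingale $f_l=f_0+\sum_{k\le l}r_ku_k$, $l\le n$, with $u_k$ predictable and $\norm{u_k}\ge\delta$. This is James' finite tree property for $E^*$; see \cite{P16}.
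\end{enumerate}

\section{Step integrands and their decoupled tangent sequence}

\begin{definition}
A \emph{step process} is a process $\Psi=\sum_i\Psi_i\1_{(t_i,t_{i+1}]}$, where $(t_i)$ is a finite partition of $[0,T]$ and $\Psi_i$ is $\mathcal F_{t_i}$-measurable and takes finitely many values among the finite rank operators from $G$ to $E$. Step processes form the space $\Sp$, and the deterministic ones form $\Sd$. We put
\[
I(\Psi)_t=\sum_i\big(\Psi_iL(t\wedge t_{i+1})-\Psi_iL(t\wedge t_i)\big).
\]
\end{definition}

Applying \eqref{eq.LI} on each interval gives $I(\Psi)=B(\Psi)+N(\Psi)+J(\Psi)$, where $B(\Psi)_t=\int_0^tb_{\Psi(s)}\dd s$. For $\psi\in\Sd$ define
\begin{gather*}
\beta(\psi)=\int_0^T\norm{b_{\psi(t)}}\dd t,\qquad
\kappa(\psi)=\int_0^T\lambda_{\psi(t)}(\norm x>1)\dd t,\qquad
\mu(\psi)=\E\norm{N(\psi)_T}^2,\\
m(\psi)=\beta(\psi)+\kappa(\psi)+\mu(\psi),\qquad |\psi|_L=\sm{I(\psi)}.
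\end{gather*}
For random $\Psi$ these functionals are evaluated path by path. Thus $|\Psi|_L$ is the random variable $\omega\mapsto|\Psi(\omega)|_L$, in which $\Psi(\omega)$ is treated as a deterministic integrand.

The continuous process $\kappa(\Psi\1_{(0,t]})$ compensates the number of jumps of $I(\Psi)$ of norm greater than $1$. Stopping at the first such jump, and at the time when the compensator reaches $1$, respectively, gives
\begin{equation}\label{eq.jumps}
\tfrac12\E[\kappa(\Psi)\wedge1]\le P(J(\Psi)\ne0)\le2\,\E[\kappa(\Psi)\wedge1].
\end{equation}

\begin{lemma}\label{le.parts}
For any $E$ and any sequence $(\Psi_n)$ in $\Sp$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\sm{I(\Psi_n)}\to0$;
\item $\norm{I(\Psi_n)}_\infty+\beta(\Psi_n)\to0$ in probability;
\item $\beta(\Psi_n)+\kappa(\Psi_n)+\norm{N(\Psi_n)}_\infty\to0$ in probability.
\end{enumerate}
In particular, for symmetric $L$, {\rm(a)} is equivalent to uniform convergence in probability.
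\end{lemma}

\begin{proof}
Write $Y=I(\Psi)=B+N+J$.

(a)$\Rightarrow$(b). Only $\beta$ needs an argument. Suppose $\sm Y<\delta^2$ with $\delta\le\frac14$, and choose $M,A$ witnessing this. Let $\sigma$ be the infimum of the times $t$ at which $Y_t\ne M_t+A_t$, or $\norm{M_t}>\delta$, or the variation of $A$ on $[0,t]$ exceeds $\delta$. Then $P(\sigma\le T)\le\delta$. On $[0,\sigma)$ we have $\norm Y\le\frac12$ and hence $J=0$. So $R=(B+N-M)^\sigma$ equals $A$ on $[0,\sigma)$, and its jump at $\sigma$ has norm at most $1+2\norm M_\infty$. Therefore
\[
\E\Var(R)\le\delta+P(\sigma\le T)+2\E\norm M_\infty\le3\delta .
\]
The increment of $B^\sigma$ over $(t_i,t_{i+1}]$ is a non-negative multiple of the $\mathcal F_{t_i}$-measurable vector $b_{\Psi_i}$, and $R-B^\sigma$ is a martingale. Hence
\[
\E\Var(B^\sigma)=\sum_i\E\big\|\E[R_{t_{i+1}}-R_{t_i}\mid\mathcal F_{t_i}]\big\|\le3\delta,
\]
and $\E[\beta(\Psi)\wedge1]\le4\delta$.

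(b)$\Rightarrow$(c). We have $P(J\neq0)\le P(\norm Y_\infty>\frac12)$, and $\norm N_\infty\le\norm Y_\infty+\beta(\Psi)$ on $\{J=0\}$. Now apply \eqref{eq.jumps}.

(c)$\Rightarrow$(a). Take $A=B$, and let $M$ be $N$ stopped when its norm first exceeds $\delta$. This gives $\sm Y\le\delta+2P(\norm N_\infty>\delta)+\E[\beta(\Psi)\wedge1]+P(J\ne0)$, and \eqref{eq.jumps} applies again.
\end{proof}

\begin{proposition}\label{pr.dec}
Let $E$ be UMD. For a sequence $(\Psi_n)$ in $\Sp$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\sm{I(\Psi_n)}\to0$;
\item $m(\Psi_n)\to0$ in probability;
\item $|\Psi_n|_L\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\Psi\in\Sp$ and put $N=N(\Psi)$. The martingale differences $N_{\Psi_i}(t_{i+1})-N_{\Psi_i}(t_i)$ are tangent to those obtained by keeping the $\Psi_i$ and replacing the family $(N_F)$ by an independent copy, as in \cite[Pr.~5.3]{BR1}. Indeed, given the past, both have the law of $N_F(t_{i+1}-t_i)$ with $F=\Psi_i$. Thus (F1) gives $\E\norm{N_T}^2\asymp\E\mu(\Psi)$.

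The process $\mu_t=\mu(\Psi\1_{(0,t]})$ is adapted, continuous, increasing and bounded. If a stopping time $\tau\le T$ takes finitely many values, then $\Psi\1_{(0,\tau]}\in\Sp$, so that
\[
\E\norm{N_\tau}^2\asymp\E\mu_\tau .
\]
Approximation from above extends this to all stopping times $\tau\le T$. Stopping when $\mu_t$ reaches $\delta$, and when $\norm{N_t}$ first exceeds $\delta\le1$, respectively, yields
\begin{align*}
P(\norm N_\infty>\epsilon)&\le P(\mu_T\ge\delta)+C\delta\epsilon^{-2},\\
P(\mu_T>\epsilon)&\le P(\norm N_\infty>\delta)+C\epsilon^{-1}\big(\delta^2+4P(\norm N_\infty>\delta)\big).
\end{align*}
The first line uses Doob's inequality and the second the bound on the jumps of $N$. With Lemma~\ref{le.parts}, this proves that (a) and (b) are equivalent. The deterministic case shows that $m$ and $|\cdot|_L$ have the same null sequences in $\Sd$. Hence each of them is uniformly small where the other is small, and (b) and (c) are equivalent.
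\end{proof}

\section{Deterministic and predictable integrands}

Fix a sequence $(x_j^*)$ in $E^*$ which separates the points of $E$. Our results hold for every such choice. An $L(G,E)$-valued process $\Psi$ is called \emph{predictable} if each $G^*$-valued process $\Psi^*x_j^*$ is predictable. For an $L(G,E)$-valued function $\psi$ with all $\psi^*x_j^*$ measurable, put
\[
d_0(\psi)=\sum_j2^{-j}\int_0^T\big(\norm{\psi(t)^*x_j^*}\wedge1\big)\dd t .
\]
As in \cite{BR1}, integrability is defined in the manner of Urbanik and Woyczy\'nski.

\begin{definition}\label{de.int}
A predictable process $\Psi$ is \emph{integrable} if there are $\Psi_n\in\Sp$ such that
\begin{enumerate}[\rm(1)]
\item $d_0(\Psi_n-\Psi)\to0$ in probability;
\item $\sm{I(\Psi_n-\Psi_k)}\to0$ as $n,k\to\infty$.
\end{enumerate}
Its integral $I(\Psi)=\int_0^\cdot\Psi\dd L$ is the $\sm\cdot$-limit of $I(\Psi_n)$. The integrable processes form the space $\Ip$. The space $\Id$ consists of the deterministic functions $\psi$ which have such an approximation from $\Sd$, and for these we again write $|\psi|_L=\sm{I(\psi)}$.
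\end{definition}

The next lemma shows that the integral is well defined in every Banach space. It also implies that $I(\Psi\1_{(0,t]})$ is $I(\Psi)$ stopped at $t$.

\begin{lemma}\label{le.closable}
If $\Psi_n\in\Sp$ satisfy {\rm(1)} and {\rm(2)} with $\Psi=0$, then $\sm{I(\Psi_n)}\to0$.
\end{lemma}

\begin{proof}
By completeness, $I(\Psi_n)$ has a limit $Y$, and it suffices to prove $\langle Y,x_j^*\rangle=0$ for all $j$. We may therefore take $E=\R$ and regard $\Psi_n=u_n$ as $G^*$-valued. Note that $\R$ is UMD.

Suppose first that the $u_n$ are deterministic, and pass to a subsequence converging to $0$ a.e. For a $G^*$-valued step function $u$ and $\theta\in\R$, the L\'evy--Khintchine formula gives $\int_0^T|S(\theta u(t))|\dd t\le(2+\theta^2)m(u)$. By continuity of $S$, Fatou's lemma and Proposition~\ref{pr.dec},
\[
\int_0^T|S(\theta u_n(t))|\dd t\le(2+\theta^2)\liminf_{k}m(u_n-u_k)\longrightarrow0 .
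\]
Thus $\E e^{i\theta I(u_n)_t}=\exp\int_0^tS(\theta u_n(s))\dd s\to1$, and $Y=0$.

In general, Proposition~\ref{pr.dec} provides a subsequence along which almost all paths are $|\cdot|_L$-Cauchy and converge to $0$ in measure. Along it, $|u_n|_L\to0$ a.s.\ by the deterministic case. Proposition~\ref{pr.dec} now gives $Y=0$.
\end{proof}

\begin{remark}\label{re.hilbert}
For Hilbert spaces, \cite{BR1,BR2} state the Cauchy condition in terms of $\varrho(Y)=\sup_\Gamma\E[\norm{\int_0^T\Gamma\dd Y}\wedge1]$, where $\Gamma$ runs through the adapted step processes in the unit ball of $L(E,E)$. This is equivalent to (2). Davis' inequality gives $\varrho(I(\Psi))\lesssim\sm{I(\Psi)}$. Conversely, let $\varrho(I(\Psi_n))\to0$. The multipliers $\1_{(0,\tau]}$, for stopping times $\tau$ with finitely many values, show that $\norm{I(\Psi_n)}_\infty\to0$ in probability. Hence $P(J(\Psi_n)\ne0)\to0$. Next use $\1_{(0,\tau]}\langle\cdot,b_{\Psi_n}/\norm{b_{\Psi_n}}\rangle x$, with a unit vector $x$ and $0/0=0$. It follows that $\beta(\Psi_n\1_{(0,t]})+N_n'(t)\to0$ uniformly in probability, for real martingales $N_n'$ with jumps bounded by $1$. Stopping at the exit from $[-\delta,\delta]$ and taking expectations gives $\beta(\Psi_n)\to0$ in probability, and Lemma~\ref{le.parts} applies.

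Since finite rank operators are dense in the Hilbert--Schmidt class, the integrands of \cite{BR2} belong to $\Ip$. Our class can be larger: it contains the identity if $L$ is a genuine L\'evy process in $G=E$.
\end{remark}

\section{Characterisation of integrable processes in UMD spaces}

Our first main result determines the range of validity of the pathwise principle.

\begin{theorem}\label{th.umd}
For a separable Banach space $E$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $E$ is UMD;
\item for every $G$ and every cylindrical L\'evy process $L$ in $G$, the space $\Ip$ consists exactly of the predictable processes with almost all paths in $\Id$;
\item the conclusion of {\rm(b)} holds for a real Brownian motion.
\end{enumerate}
In this case, a sequence in $\Ip$ satisfies $\sm{I(\Psi_n)}\to0$ if and only if $|\Psi_n|_L\to0$ in probability.
\end{theorem}

The remaining ingredient is an adapted approximation. The space $\Id$ need not be locally convex, so we cannot average in time. We use a time shift, as in \cite{NVW}, together with a measurability argument.

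\begin{lemma}\label{le.approx}
Let $E$ be UMD and let $\Psi$ be predictable with almost all paths in $\Id$. Then there are $\Psi_n\in\Sp$ with $d_0(\Psi_n-\Psi)+|\Psi_n-\Psi|_L\to0$ in probability.
\end{lemma}

\begin{proof}
Let $X$ be the completion of $\Sd$ for the translation invariant metric $d=d_0+|\cdot|_L$. We have $m((g^*\otimes x)\1_{(s,t]})\to0$ if $\norm{g^*}\norm x\to0$, by \cite[Th.~8.7]{Sa}, and also if $t-s\to0$ with $g^*$ and $x$ fixed. Since $G^*$ and $E$ are separable, Proposition~\ref{pr.dec} shows that $X$ is separable.

The map $\psi\mapsto(\psi^*x_j^*)_j$ extends to a continuous additive map $\iota$ from $X$ into the Polish space $L^0([0,T],G^*)^{\mathbb N}$. By Lemma~\ref{le.closable} it is injective, so we may regard $\Id$ as a subset of $X$. By the Lusin--Souslin theorem \cite[Se.~15]{Ke}, $\iota(X)$ is a Borel set and $\iota^{-1}$ is Borel measurable.

Consider the restrictions $\psi\mapsto\psi\1_{(s,t]}$ and the shifts $\mathsf s_h\psi=\psi(\cdot-h)\1_{(h,T]}$ on $\Sd$. They do not increase $d_0$ or $m$. For the term $\mu$ this follows from stationarity and independence of the increments and Jensen's inequality. By Proposition~\ref{pr.dec} these additive maps are equicontinuous for $d$, and so extend to an equicontinuous family on $X$. As $h\to0$ we have $\mathsf s_h\psi\to\psi$ for step functions, and hence for all $\psi\in X$. In particular $\mathsf s_h\Psi\to\Psi$ in $X$ a.s.

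Now let $h=T/n$ and $D_i=((i-1)h,ih]$. Predictability implies that $\iota(\Psi\1_{D_i})$ is $\mathcal F_{ih}$-measurable. Hence $\Psi\1_{D_i}$ is an $\mathcal F_{ih}$-measurable random element of $X$. It can be approximated in probability by $\mathcal F_{ih}$-measurable random elements $\Phi_i$ with finitely many values in $\Sd$. The process $\sum_{i<n}\mathsf s_h(\Phi_i\1_{D_i})$ belongs to $\Sp$, since its $i$-th term vanishes up to time $ih$. It approximates $\sum_{i<n}\mathsf s_h(\Psi\1_{D_i})=\mathsf s_h\Psi$, and a diagonal choice completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.umd}]
(a)$\Rightarrow$(b). Let $\Psi\in\Ip$, with approximations $\Psi_n$. By Proposition~\ref{pr.dec}, $|\Psi_n-\Psi_k|_L\to0$ in probability. Along a subsequence, almost every $(\Psi_n(\omega))_n$ is therefore $|\cdot|_L$-Cauchy and $d_0$-convergent to $\Psi(\omega)$. So $\Psi(\omega)\in\Id$. Conversely, if almost all paths lie in $\Id$, the sequence from Lemma~\ref{le.approx} satisfies Definition~\ref{de.int} by Proposition~\ref{pr.dec}.

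This also shows that each $\Psi\in\Ip$ can be approximated by step processes simultaneously for $\sm{I(\cdot)}$ and, in probability, for $|\cdot|_L$. The last assertion of the theorem thus reduces to Proposition~\ref{pr.dec}.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Let $W$ be the Brownian motion and suppose that $E$ is not UMD. Take martingales $M^n$ and signs as in (F2), with $\eta=2^{-n}$. Choose $0=s_0<s_1<\cdots$ increasing to $T$, and assign the intervals $(s_{l-1},s_l]$ consecutively to the steps of $M^1,M^2,\dots$. Let $t_n$ be the time at which $M^n$ is completed. On each interval, realise the Rademacher variable as the sign of the increment of $W$, and write it as $\int_{s_{l-1}}^{s_l}h\dd W$ with $h$ predictable and square-integrable. On the interval of a step $r_kv_k$ with sign $\varepsilon_k$, put $\Psi=v_kh$ and $\varepsilon=\varepsilon_k$.

Up to time $t_n$, both $\Psi$ and $\varepsilon\Psi$ are finite dimensional and square-integrable, so they are integrable there and their integrals are It\^o integrals. Doob's inequality gives
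\[
P\big(\norm{I(\Psi\1_{(t_n,t_k]})}_\infty>\delta\big)\le2^{-n}/\delta\qquad\text{for }k>n .
\]
Hence sufficiently close step approximations of $\Psi\1_{(0,t_n]}$ satisfy Definition~\ref{de.int}, by Lemma~\ref{le.parts}. Thus $\Psi\in\Ip$, and by (c) almost all its paths lie in $\Id$.

Fix such a path, with approximations $\psi_n\in\Sd$. Cutting off $\psi_n$ close enough to $T$, we may assume that it vanishes near $T$. Then $\varepsilon(\omega)\psi_n\in\Sd$, and $I(\varepsilon(\omega)(\psi_n-\psi_k))$ has the same law as $I(\psi_n-\psi_k)$. By Lemma~\ref{le.parts}, $\varepsilon(\omega)\Psi(\omega)\in\Id$. So (c) gives $\varepsilon\Psi\in\Ip$. However, with probability at least $\frac12$, the process $I(\varepsilon\Psi)$ oscillates by more than $1$ on infinitely many of the intervals $[t_{n-1},t_n]$. This contradicts the existence of its left limit at $T$.
\end{proof}

For Hilbert spaces one may replace $d_0(\psi)$ by $\int_0^T(\norm{\psi(t)}_{\rm HS}\wedge1)\dd t$ in this proof. By Remark~\ref{re.hilbert}, it then returns the pathwise principle of \cite{BR2}.

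\section{Characterisation of integrable processes in the stable case}

From now on $G$ is a separable Hilbert space, $\alpha\in(0,2)$, and $L$ is the canonical $\alpha$-stable process, that is, $S(g)=-\norm g^\alpha$. For a finite rank operator $F$, let $F\gamma$ be a centred Gaussian vector in $E$ with covariance $FF^*$. The space $\gamma(G,E)\subseteq L(G,E)$ is the completion of the finite rank operators for $\norm F_\gamma=(\E\norm{F\gamma}^2)^{1/2}$. We write $\norm\Psi_{L^\alpha}^\alpha=\int_0^T\norm{\Psi(t)}_\gamma^\alpha\dd t$.

\begin{theorem}\label{th.stable}
Let $E$ be a separable Banach space. Every $\Psi\in\Ip$ has almost all paths in $L^\alpha([0,T],\gamma(G,E))$, and
\begin{equation}\label{eq.lower}
P(\norm{I(\Psi)}_\infty>u)\gtrsim\E\big[1\wedge u^{-\alpha}\norm\Psi^\alpha_{L^\alpha}\big]\qquad\text{for all }u>0.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[\rm(a)]
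\item every predictable process with almost all paths in $L^\alpha([0,T],\gamma(G,E))$ is integrable;
\item $\alpha<1$, or $E$ has martingale type $p$ for some $p>\alpha$.
\end{enumerate}
In this case every $\Psi\in\Ip$ also satisfies
\begin{equation}\label{eq.upper}
P(\norm{I(\Psi)}_\infty>u)\lesssim\E\big[1\wedge u^{-\alpha}\norm\Psi^\alpha_{L^\alpha}\big]\qquad\text{for all }u>0.
\end{equation}
\end{theorem}

A Hilbert space $E$ has martingale type $2$, and $\gamma(G,E)$ is then the Hilbert--Schmidt class, so this contains \cite[Th.~6.1]{BR1}. For $\alpha=1$, condition (b) means that $E$ is superreflexive. Under (b), the two tail estimates give
\begin{equation}\label{eq.mom}
\E\norm{I(\Psi)}_\infty^r\asymp\E\norm\Psi_{L^\alpha}^r\quad(0<r<\alpha),\qquad
\sup_{u>0}u^\alpha P(\norm{I(\Psi)}_\infty>u)\asymp\E\norm\Psi_{L^\alpha}^\alpha .
\end{equation}
We divide the proof into five lemmas. The last four concern the necessity of (b).

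\begin{lemma}\label{le.tails}
For $\Psi\in\Sp$, estimate \eqref{eq.lower} holds in every $E$, and \eqref{eq.upper} holds under {\rm(b)}.
\end{lemma}

\begin{proof}
Comparing characteristic functions shows that $FL$ has no Gaussian part and that $\lambda_F(\cdot)=c_\alpha\int_0^\infty P(rF\gamma\in\cdot\,)r^{-1-\alpha}\dd r$ away from $0$. Since all Gaussian moments are equivalent, we obtain
\begin{equation}\label{eq.levy}
\lambda_F(\norm x>u)=u^{-\alpha}\lambda_F(\norm x>1)\asymp u^{-\alpha}\norm F_\gamma^\alpha,\qquad
\int_{\norm x\le1}\norm x^p\dd\lambda_F\asymp\norm F_\gamma^\alpha
\end{equation}
for $p>\alpha$. Thus $\kappa(\Psi)\asymp\norm\Psi_{L^\alpha}^\alpha$. Now \eqref{eq.jumps} gives \eqref{eq.lower} for $u=\frac12$, and rescaling $\Psi$ gives all $u$.

For \eqref{eq.upper} we may take $u=1$. Let $p$ be as in (b), with $p=1$ if $\alpha<1$. Put $a_t=\int_0^t\norm{\Psi(s)}_\gamma^\alpha\dd s$ and $\tau=\inf\{t:a_t\ge1\}\wedge T$. By (F3) and \eqref{eq.levy}, $\E\norm{N(\Psi)_\tau}^p\lesssim\E a_\tau$. Since $B(\Psi)=0$, Doob's inequality and \eqref{eq.jumps} yield
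\[
P(\norm{I(\Psi)}_\infty>1)\le P(a_T\ge1)+P(J(\Psi)\ne0)+\E\norm{N(\Psi)_\tau}^p\lesssim\E[a_T\wedge1].\qedhere
\]
\end{proof}

Fix a unit vector $g\in G$ and let $Z_t=L(t)g$, a real symmetric $\alpha$-stable process. Let $\mathcal C$ be the class of $E$-valued step processes $\phi$ on $[0,\infty)$ which have bounded support and are adapted to the filtration of $Z$. Put $c(\phi)=\E\int_0^\infty\norm{\phi(t)}^\alpha\dd t$.

\begin{lemma}\label{le.weak}
If {\rm(a)} holds, there is a constant $C$ such that
\begin{equation}\label{eq.weak}
P\Big(\Big\|\int_0^\infty\phi\dd Z\Big\|>u\Big)\le Cu^{-\alpha}c(\phi)\qquad\text{for all }\phi\in\mathcal C,\ u>0.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are $\phi_n\in\mathcal C$ with $q_n:=P(\norm{\int\phi_n\dd Z}>1)>2^nc(\phi_n)$. By self-similarity, any $\phi\in\mathcal C$ can be transplanted to any time interval, as a function of the increments of $Z$ on that interval, without changing $c(\phi)$ or the law of its integral. Place $\lceil1/q_n\rceil$ copies of $\phi_n$, for $n=1,2,\dots$, on consecutive intervals increasing to $T$. The resulting process $\phi$ satisfies $\E\int_0^T\norm{\phi}^\alpha\dd t\le\sum_n2^{1-n}<\infty$, so $g\otimes\phi$ is integrable by (a). The increments of its integral over these intervals are independent. By the Borel--Cantelli lemma, infinitely many of them have norm greater than $1$, a.s. This is impossible for a c\`adl\`ag process.
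\end{proof}

Let $\Lambda(r)=r^2$ for $0\le r\le1$ and $\Lambda(r)=2r-1$ for $r\ge1$. This function is convex and $2$-Lipschitz. It satisfies $\Lambda(sr)\le s^2\Lambda(r)$ for $s\ge1$, and hence $\Lambda(r+r')\le2\Lambda(r)+2\Lambda(r')$. For a function $U$ on $E$ we write
\[
DU(y;v)=U(y+v)+U(y-v)-2U(y).
\]
If $U$ is convex, then $DU(y;\cdot)$ is convex, even, non-negative and increasing along rays.

\begin{lemma}\label{le.U}
Let $1<\alpha<2$ and assume \eqref{eq.weak}. There are a convex function $U$ on $E$ with $\Lambda(\norm y)\le U(y)\le2\Lambda(\norm y)$ and a constant $K_1$ such that
\begin{equation}\label{eq.dini}
\int_0^\infty DU(y;sv)\,\frac{\mathrm ds}{s^{1+\alpha}}\le K_1\norm v^\alpha\qquad\text{for all }y,v\in E.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_0^\infty\Lambda'(u)u^{-\alpha}\dd u<\infty$, estimate \eqref{eq.weak} gives a constant $K$ with $2\E\Lambda(\norm{\int\phi\dd Z})\le Kc(\phi)$. Define
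\[
U(y)=\sup_{\phi\in\mathcal C}\Big\{\E\Lambda\Big(\Big\|y+\int_0^\infty\phi\dd Z\Big\|\Big)-Kc(\phi)\Big\}.
\]
Then $U$ is convex and $2$-Lipschitz and satisfies the stated bounds.

Fix $y,v\in E$ and $t,\epsilon>0$. Let $\xi=\E[Z_t\mid\mathcal G]$ for a finite $\sigma$-algebra $\mathcal G\subseteq\sigma(Z_t)$. For each atom of $\mathcal G$ choose an element of $\mathcal C$ which is $\epsilon$-optimal for the value of $y+\xi v$ on that atom. Let $\phi$ equal $v$ on $(0,t]$ and then follow the chosen element, driven by the increments of $Z$ after $t$. Jensen's inequality, conditionally on $\mathcal G$ and these increments, gives
\[
U(y)\ge\E U(y+\xi v)-Kt\norm v^\alpha-\epsilon .
\]
Let $\epsilon\to0$, and refine $\mathcal G$ so that $\xi\to Z_t$ in $L^1$. By symmetry of $Z_t$ we obtain $t^{-1}\E DU(y;Z_tv)\le2K\norm v^\alpha$. As $t\to0$, the measures $t^{-1}P(Z_t\in\cdot\,)$ converge vaguely on $\R\setminus\{0\}$ to a multiple of $|s|^{-1-\alpha}\dd s$ \cite[Co.~8.9]{Sa}. Since $DU\ge0$, this proves \eqref{eq.dini}.
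\end{proof}

The next lemma is the key step. It improves the constant for martingales with small increments.

\begin{lemma}\label{le.small}
Let $1<\alpha<2$ and assume \eqref{eq.weak}. For every $\epsilon>0$ there is $\eta>0$ such that every Walsh--Paley martingale with $\norm{v_k}\le\eta$ for all $k$ satisfies
\[
\E\Lambda(\norm{M_n})\le\epsilon+\epsilon\,\E\sum_k\norm{v_k}^\alpha .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a weak estimate.} By \eqref{eq.dini} and monotonicity along rays, $DU(y;v)\le\alpha K_1\norm v^\alpha$. Hence every Walsh--Paley martingale satisfies $\E U(M_n)\le\alpha K_1\E\sum_k\norm{v_k}^\alpha$. Applying this to $M/s$ gives
\begin{equation}\label{eq.wp}
P(\norm{M_n}\ge s)\le\alpha K_1s^{-\alpha}\,\E\sum_k\norm{v_k}^\alpha .
\end{equation}

\emph{Step 2: every point has a good scale.} By \eqref{eq.weak} for deterministic $\phi$ and (F4), $E$ has Rademacher type $p>\alpha$. Let $w_1,\dots,w_l$ lie in the unit ball of $E$ and put $w=\sum_{j\le l}r_jw_j$. For $s\in[2^{-j},2^{1-j}]$, Jensen's inequality conditionally on $r_j$ gives
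\[
\E DU(y;sw)\ge DU(y;sw_j)\ge DU(y;2^{-j}w_j).
\]
We average \eqref{eq.dini} with $v=w$ over the signs and obtain
\[
\sum_{j=1}^l2^{j\alpha}DU(y;2^{-j}w_j)\le K_2\,\E\norm w^\alpha\le K_3\,l^{\alpha/p},
\]
with constants independent of $y$, $l$ and the $w_j$. We may take the supremum over each $w_j$ separately. Given $\epsilon'>0$, choose $l$ with $K_3l^{\alpha/p-1}\le\epsilon'$. Then for every $y\in E$ there is $s(y)\in\{2^{-1},\dots,2^{-l}\}$ such that
\begin{equation}\label{eq.good}
DU(y;v)\le\epsilon's(y)^\alpha\qquad\text{whenever }\norm v\le s(y).
\end{equation}

\emph{Step 3: blocks.} Let $\eta=2^{-l-1}$ and $\norm{v_k}\le\eta$ for all $k$. Put $\tau_0=0$. As long as $\tau_i<n$, define $s_i=s(M_{\tau_i})$ and
\[
\tau_{i+1}=\min\{k>\tau_i:\norm{M_k-M_{\tau_i}}\ge s_i/2\}\wedge n,\qquad \xi_i=M_{\tau_{i+1}}-M_{\tau_i}.
\]
Write $\E_i$ and $P_i$ for conditioning on the past at $\tau_i$. We have $\norm{\xi_i}\le s_i/2+\eta\le s_i$ and $\E_i\xi_i=0$, so that $\E_iU(M_{\tau_i}-\xi_i)\ge U(M_{\tau_i})$. By \eqref{eq.good},
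\[
\E_iU(M_{\tau_{i+1}})-U(M_{\tau_i})\le\E_iDU(M_{\tau_i};\xi_i)\le\epsilon's_i^\alpha .
\]
Either $\norm{\xi_i}\ge s_i/2$ or $\tau_{i+1}=n$. Applying \eqref{eq.wp} conditionally to the block, and using $s_i\le1$, we get
\[
s_i^\alpha\le2^\alpha\alpha K_1\,\E_i\sum_{\tau_i<k\le\tau_{i+1}}\norm{v_k}^\alpha+P_i(\tau_{i+1}=n).
\]
Exactly one index $i$ satisfies $\tau_i<n=\tau_{i+1}$. Since $U(0)=0$, summation over the blocks gives
\[
\E\Lambda(\norm{M_n})\le\E U(M_n)\le\epsilon'\Big(1+2^\alpha\alpha K_1\,\E\sum_k\norm{v_k}^\alpha\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{le.renorm}
Let $1<\alpha<2$ and assume \eqref{eq.weak}. Then $E$ has an equivalent norm whose modulus of smoothness is $o(s^\alpha)$ as $s\to0$.
\end{lemma}

\begin{proof}
Choose $\eta_1>\eta_2>\cdots$ tending to $0$ such that Lemma~\ref{le.small} holds with $\epsilon=4^{-i}$ and $\eta=\eta_i$. Put $\chi(s)=2^{-i}s^\alpha$ for $\eta_{i+1}<s\le\eta_i$, and $\chi(0)=0$. Then $\chi$ is increasing and $\chi(s)=o(s^\alpha)$.

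Let $M$ be a Walsh--Paley martingale with $\norm{v_k}\le\eta_1$. Write $M=\sum_iM^{(i)}$, where $M^{(i)}$ retains the steps with $\eta_{i+1}<\norm{v_k}\le\eta_i$. By convexity,
\[
\E\Lambda(\norm{M_n})\le\sum_i2^{-i}\E\Lambda(2^i\norm{M_n^{(i)}})\le\sum_i2^i\E\Lambda(\norm{M_n^{(i)}})\le1+\E\sum_k\chi(\norm{v_k}).
\]
Taking the supremum over all such martingales, define
\[
V(y)=\sup_M\Big\{\E\Lambda(\norm{y+M_n})-2\,\E\sum_k\chi(\norm{v_k})\Big\}.
\]
Then $V$ is even, convex and $2$-Lipschitz, and $\Lambda(\norm y)\le V(y)\le2\Lambda(\norm y)+2$. A first step $\pm v$, followed by almost optimal martingales for $y\pm v$, shows that
\begin{equation}\label{eq.V}
DV(y;v)\le4\chi(\norm v)\qquad\text{for }\norm v\le\eta_1 .
\end{equation}

The set $\{V\le3\}$ lies between the balls of radii $1/\sqrt2$ and $2$, so it is the unit ball of an equivalent norm $|\cdot|$. If $|z|>1$, then $3=V(z/|z|)\le V(z)/|z|+2(1-1/|z|)$. Hence $|z|\le\max\{1,V(z)-2\}$ for all $z$.

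Let $|y|=1$ and let $f$ be a subgradient of $V$ at $y$. Then $\norm f\le2$ and $f(y)\ge V(y)-V(0)\ge1$. For $\norm v\le\min\{1/4,\eta_1/10\}$ put $a=f(v)/f(y)$ and $w=(v-ay)/(1+a)$. Then $|a|\le\frac12$, $\norm w\le10\norm v$ and $f(w)=0$. The last identity gives $V(y-w)\ge3$, so that $V(y+w)\le3+4\chi(10\norm v)$ by \eqref{eq.V}. Consequently
\[
|y+v|=(1+a)|y+w|\le(1+a)\big(1+4\chi(10\norm v)\big).
\]
The same bound holds for $-v$, with $-a$ in place of $a$. Adding the two gives $|y+v|+|y-v|-2\le8\chi(10\norm v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.stable}]
Let $\Psi\in\Ip$, with approximations $\Psi_n$. By Lemma~\ref{le.tails}, $(\Psi_n)$ is Cauchy in probability in $L^\alpha([0,T],\gamma(G,E))$. Its limit equals $\Psi$, because the $x_j^*$ separate points. Estimate \eqref{eq.lower}, and under (b) also \eqref{eq.upper}, now passes from $\Psi_n$ to $\Psi$.

(b)$\Rightarrow$(a). Let $\Psi$ be as in (a). The map $F\mapsto(F^*x_j^*)_j$ is a continuous injection on $\gamma(G,E)$, so by the Lusin--Souslin theorem $\Psi$ agrees a.e.\ with a process which is predictable in that separable space. By truncation and density of step processes, as in \cite[Le.~4.3]{BR1}, there are $\Psi_n\in\Sp$ with $\norm{\Psi_n-\Psi}_{L^\alpha}\to0$ in probability. They satisfy Definition~\ref{de.int} by Lemmas~\ref{le.tails} and~\ref{le.parts}.

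(a)$\Rightarrow$(b). Lemma~\ref{le.weak} gives \eqref{eq.weak}. For $1<\alpha<2$ we conclude by Lemma~\ref{le.renorm} and (F5).

For $\alpha=1$ it suffices, by (F5), to show that $E$ is superreflexive. Suppose it is not. Let $\theta_k=Z_k-Z_{k-1}$ and $r_k=\operatorname{sign}\theta_k$, and take $\delta$, $f_n$ and $u_k$ from (F6). Choose $v_k$, depending on $r_1,\dots,r_{k-1}$, with $\norm{v_k}\le1$ and $\langle v_k,u_k\rangle\ge\delta/2$. Put $X_n=\sum_{k\le n}\theta_kv_k$ and $\Theta_n=\sum_{k\le n}|\theta_k|$. The moduli $|\theta_k|$ are independent of the signs. Conditionally on the moduli, $\langle X_n,f_n\rangle$ has mean at least $\delta\Theta_n/2$, while $\norm{X_n}\le\Theta_n$. Hence $P(\norm{X_n}>\delta\Theta_n/4)\ge\delta/4$. Since $\E|\theta_1|=\infty$, we have $\Theta_n/n\to\infty$ a.s. Thus $\liminf_nP(\norm{X_n}>un)\ge\delta/4$ for every $u$. But \eqref{eq.weak} bounds this probability by $C/u$, a contradiction.
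\end{proof}

When (b) fails, the integrands form a proper subclass of the predictable processes with paths in the Bochner space. We identify this subclass for $E=\ell^q$ with $q<\alpha$, taking for $x_j^*$ the coordinate functionals. The case $q=1$ shows that, for stable noise, the pathwise principle does not even force reflexivity.

\begin{proposition}\label{pr.lq}
Let $1\le q<\alpha<2$ and $E=\ell^q$. A predictable process $\Psi$ is integrable if and only if
\[
R(\Psi):=\sum_j\Big(\int_0^T\norm{\Psi(t)^*x_j^*}^\alpha\dd t\Big)^{q/\alpha}<\infty\quad\text{a.s.}
\]
Likewise, $\Id$ consists of the functions $\psi$ with $R(\psi)<\infty$.
\end{proposition}

\begin{proof}
Let $u$ be a $G$-valued step process, $y=I(u)$ its real-valued integral and $a=\int_0^T\norm{u(t)}^\alpha\dd t$. We claim that $\E|y_T|^q\asymp\E a^{q/\alpha}$. By \eqref{eq.mom} and Doob's inequality, only the lower bound for $q=1$ needs proof.

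Let $f(x)=(\epsilon^2+x^2)^{1/2}$. For $s\ge2f(x)$ we have $Df(x;s)\ge2s-2f(x)\ge s$. So It\^o's formula gives
\[
\E|y_T|\ge\E f(y_T)-\epsilon\asymp\E\int_0^T\norm{u(t)}^\alpha\int_0^\infty Df(y_t;s)\frac{\mathrm ds}{s^{1+\alpha}}\dd t\gtrsim\E\big[a(\epsilon+\norm y_\infty)^{1-\alpha}\big].
\]
By H\"older's inequality, $\E a^{1/\alpha}\lesssim(\E|y_T|)^{1/\alpha}(\epsilon+\E\norm y_\infty)^{1-1/\alpha}$. Letting $\epsilon\to0$ and using $\E\norm y_\infty\lesssim\E a^{1/\alpha}<\infty$ proves the claim.

Now let $\Psi\in\Sp$ and $Y=I(\Psi)$. We sum over the coordinates and approximate stopping times as in Proposition~\ref{pr.dec}. This gives $\E\norm{Y_\tau}^q\asymp\E R(\Psi\1_{(0,\tau]})$ for all stopping times $\tau\le T$. Stopping when $R(\Psi\1_{(0,t]})$ reaches $\delta$ yields
\[
P(\norm Y_\infty>\epsilon)\le P(R(\Psi)\ge\delta)+C\delta\epsilon^{-q}.
\]
Conversely, let $\tau=\inf\{t:\norm{Y_t}>\delta\}\wedge T$. Up to time $\tau$ there is at most one jump of norm greater than $2\delta$. By \eqref{eq.levy}, $\int_{\norm x>2\delta}\norm x^q\dd\lambda_F\asymp\delta^q\lambda_F(\norm x>2\delta)$. The compensation formula therefore gives $\E\norm{Y_\tau}^q\lesssim\delta^q$, and so
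\[
P(R(\Psi)>\epsilon)\le P(\norm Y_\infty>\delta)+C\delta^q\epsilon^{-1}.
\]
By Lemma~\ref{le.parts}, step processes thus satisfy $\sm{I(\Psi_n)}\to0$ if and only if $R(\Psi_n)\to0$ in probability. Necessity of $R(\Psi)<\infty$ follows by Fatou's lemma. For sufficiency, discard all but finitely many coordinates and approximate each remaining one in $L^\alpha([0,T],G)$. The same argument applies to $\Id$.
\end{proof}

We close by noting that the dominated convergence theorem of \cite{BR1} extends to all the spaces in Theorem~\ref{th.stable}(b).

\begin{corollary}
Assume {\rm(b)} of Theorem~\ref{th.stable}. Let $\Psi_n\in\Ip$ converge to a predictable process $\Psi$ in $\gamma(G,E)$, almost everywhere on $\Omega\times[0,T]$. Suppose that $\norm{\Psi_n}_\gamma\le\Upsilon$ for a process $\Upsilon$ with paths in $L^\alpha([0,T])$. Then $\Psi\in\Ip$ and $\sm{I(\Psi_n)-I(\Psi)}\to0$.
\end{corollary}

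\begin{proof}
Lebesgue's theorem gives $\norm{\Psi_n-\Psi}_{L^\alpha}\to0$ a.s., and $\Psi\in\Ip$ by Theorem~\ref{th.stable}. Choose $\Phi_n\in\Sp$ such that $\sm{I(\Psi_n-\Psi-\Phi_n)}\to0$ and $\norm{\Psi_n-\Psi-\Phi_n}_{L^\alpha}\to0$ in probability. Then $\sm{I(\Phi_n)}\to0$ by \eqref{eq.upper} and Lemma~\ref{le.parts}.
\end{proof}

\end{document}
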